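\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\vn}{\mathrm{VN}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\E}{\mathbb E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\tr}{\mathsf T}

\title[Singular masas from flat tori]{A short proof that flat tori in locally symmetric spaces give strongly singular masas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be the fundamental group of a compact locally symmetric space of noncompact type and rank $r$, and let $\Gamma_0\cong\mathbb Z^r$ be the subgroup carried by an embedded totally geodesic flat $r$-torus. Robertson proved two theorems which sharpen the statement that $\vn(\Gamma_0)$ is a singular maximal abelian subalgebra of $\vn(\Gamma)$. We derive both from one inequality, whose proof uses the polar decomposition of matrices and the triangle inequality in $\ell^2(\Gamma)$. A brief further argument gives the Puk\'anszky invariant in rank one.
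\end{abstract}

\maketitle

\section{Introduction}

The von Neumann algebra $\vn(\Gamma)$ of a discrete group $\Gamma$ consists of those $f\in\ell^2(\Gamma)$ for which convolution by $f$ is a bounded operator on $\ell^2(\Gamma)$. We write convolution as juxtaposition, identify group elements with their point masses, and denote the operator norm by $\|f\|$. For a subgroup $\Gamma_0$, the elements supported in $\Gamma_0$ form the subalgebra $\vn(\Gamma_0)$. A maximal abelian $\star$-subalgebra (masa) is \emph{singular} if it contains every unitary which normalizes it.

Let $X$ be a symmetric space of noncompact type and rank $r$, let $\Gamma$ be a torsion free cocompact lattice in its isometry group, and put $M=\Gamma\backslash X$. Let $T^r\subset M$ be an embedded totally geodesic flat torus of dimension $r$, and let $\Gamma_0\cong\mathbb Z^r$ be its fundamental group, viewed inside $\Gamma$. A geodesic of $M$ is \emph{regular} if a lift of it to $X$ is contained in exactly one maximal flat. Throughout, $g\in\Gamma_0$ is the class of a regular closed geodesic $c$ in $T^r$, and
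\[
\Gamma_1=\langle g\rangle,\qquad \cA=\vn(\Gamma_0).
\]
The purpose of this note is to give a short proof of the two main results of Robertson \cite[Theorems 1.1 and 3.5]{Ro}.

\begin{theorem}\label{one}
If $u\in\vn(\Gamma)$ is unitary and $u\vn(\Gamma_1)u^*\subseteq\cA$, then $u\in\cA$.
\end{theorem}

For the second, let $\E_\cB$ be the trace preserving conditional expectation onto a von Neumann subalgebra $\cB$. For a linear map $\Phi$ on $\vn(\Gamma)$, put $\|\Phi\|_{\infty,2}=\sup\{\|\Phi(y)\|_2:\|y\|\le1\}$.

\begin{theorem}\label{two}
For every von Neumann algebra $\cB$ with $\vn(\Gamma_1)\subseteq\cB\subseteq\cA$ and every unitary $u\in\vn(\Gamma)$,
\[
\|\E_\cB-\E_{u\cB u^*}\|_{\infty,2}\ge\|u-\E_\cA(u)\|_2 .
\]
\end{theorem}

The case $\cB=\cA$ is \emph{strong singularity} in the sense of Sinclair and Smith \cite{SS}. It was first obtained for tori of small diameter in \cite[Theorem 4.9]{RSS}.

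In \cite{Ro} the two theorems have separate proofs, both of which rely on Mostow's lemmas about geodesics at bounded distance from a flat. The second also uses the Tits boundary, the amenable subgroup theorem of Adams and Ballmann, and the weak asymptotic homomorphism criterion of \cite{RSS}, which is verified by approximating $u$ with finitely supported elements. Later work showed that every singular masa in a $\mathrm{II}_1$ factor is strongly singular \cite{SSWW}, and gave general criteria for pairs and triples of groups \cite{JS,FGS,Jo}. The closest of these to the present note are Jolissaint's \cite[Propositions 1.5 and 2.3]{Jo}. They also reach strong singularity through the weak asymptotic homomorphism property, and their group theoretic hypothesis still has to be checked for the torus.

None of these tools is needed here. A matrix computation shows that $g$ has only infinite orbits on the nontrivial cosets of $\Gamma_0$ (Lemma \ref{conj}). The triangle inequality turns this into an estimate (Lemma \ref{est}) of which both theorems are immediate consequences. The idea of comparing $\ell^2$ norms on cosets comes from the proof of \cite[Theorem 3.1]{Ro}, and the use of conjugacy conditions to control normalizers goes back to Dixmier \cite{Di} and Popa \cite{Po}. The simplification lies in the direct proof of the first lemma and in the quantitative form of the second.

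Section \ref{puksec}, which the two theorems do not depend on, recovers Robertson's computation of the Puk\'anszky invariant.

\section{Preliminaries}

We need only the standard matrix description of $X$; see \cite[Chapters IV--VI]{He}. Let $G$ be the isometry group of $X$. Fix $o\in X$ lying over a point of $c$, which we take as base point. Let $K$ be the stabilizer of $o$ and $\mathfrak g=\mathfrak k\oplus\fp$ the Cartan decomposition. In a suitable basis, the adjoint representation realizes $G$ as a group of real matrices, with the elements of $K$ orthogonal and those of $\fp$ symmetric. The exponential map at $o$ is the bijection
\[
\fp\to X,\qquad Y\mapsto e^Yo .
\]
In particular every $x\in G$ can be written as $e^Yk$ with $Y\in\fp$ and $k\in K$. The maximal flats through $o$ are the images of the maximal abelian subspaces of $\fp$, and the exponential map is isometric on each such subspace.

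The component through $o$ of the preimage of $T^r$ is a maximal flat $F_0=e^{\fa}o$. It is the universal cover of $T^r$, and its deck group is $\Gamma_0$, acting by translations. We record two facts. First,
\begin{equation}\label{torus}
x\in\Gamma,\quad xo\in F_0\quad\Longrightarrow\quad x\in\Gamma_0 .
\end{equation}
Indeed $xo$ and $o$ lie over the same point of $T^r$, so $xo\in\Gamma_0o$, and $\Gamma$ acts freely. Secondly, let $H\in\fa$ be the vector by which $g$ translates $F_0$, so that $t\mapsto e^{tH}o$ is a lift of $c$. Then
\begin{equation}\label{reg}
Y\in\fp,\quad YH=HY\quad\Longrightarrow\quad Y\in\fa .
\end{equation}
Indeed $Y$ and $H$ lie in a common maximal abelian subspace of $\fp$. The corresponding flat contains the lift of $c$, so it is $F_0$ by regularity.

\begin{lemma}\label{conj}
If $x\in\Gamma$ and $x^{-1}g^nx\in\Gamma_0$ for some $n\ne0$, then $x\in\Gamma_0$.
\end{lemma}

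\begin{proof}
Let $h\in\Gamma_0$ translate $F_0$ by $Z\in\fa$. Then $k=e^{-Z}h$ fixes $F_0$ pointwise, so $k\in K$ and $kZk^{-1}=Z$. Diagonalize the commuting matrices $Z$ (symmetric) and $k$ (orthogonal) simultaneously over $\mathbb C$. This shows that $h=e^Zk$ is diagonalizable, and that $Z$ acts on the $\lambda$-eigenspace of $h$ as the scalar $\log|\lambda|$.

Apply this to $h=x^{-1}g^nx$, and to $g^n$, whose translation vector is $nH$. Since $x$ maps the $\lambda$-eigenspace of $h$ onto that of $g^n$, we obtain $nHx=xZ$. Hence
\[
nH\,xx^{\tr}=xZx^{\tr}
\]
is symmetric, which means that the symmetric matrices $H$ and $xx^{\tr}$ commute. Write $x=e^Yk'$ with $Y\in\fp$ and $k'\in K$. Then $xx^{\tr}=e^{2Y}$ has the same eigenspaces as $Y$, so $H$ commutes with $Y$. By \eqref{reg}, $xo=e^Yo\in F_0$, and \eqref{torus} gives $x\in\Gamma_0$.
\end{proof}

\begin{remark}
The statement of Lemma \ref{conj} is essentially \cite[Lemma 4.2]{Ro}, where it is deduced from Theorem \ref{one}. We have reversed that order. The identity $nHx=xZ$ is the familiar fact that conjugation respects the hyperbolic part of the Jordan decomposition.
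\end{remark}

\section{Singularity results}

For $u\in\ell^2(\Gamma)$ and $S\subseteq\Gamma$, let $u|_S$ be the function equal to $u$ on $S$ and to zero elsewhere. Recall that $\E_\cA(u)=u|_{\Gamma_0}$ for $u\in\vn(\Gamma)$, and that right convolution by $f\in\vn(\Gamma)$ has norm $\|f\|$ on $\ell^2(\Gamma)$.

\begin{lemma}\label{est}
Let $u\in\vn(\Gamma)$, and let $f_1,f_2,\ldots\in\cA$ satisfy $\|f_n\|\le1$. Then
\[
\liminf_{n\to\infty}\|g^nu-uf_n\|_2\ge\|u-\E_\cA(u)\|_2 .
\]
\end{lemma}

\begin{proof}
Let $S$ be a finite union of cosets $x\Gamma_0$ with $x\notin\Gamma_0$. Since $f_n$ is supported in $\Gamma_0$, we have $(uf_n)|_{g^nS}=(u|_{g^nS})f_n$. Restricting to $g^nS$ and using the triangle inequality therefore gives
\[
\|g^nu-uf_n\|_2\ge\|u|_S\|_2-\|u|_{g^nS}\|_2 .
\]
For $x\notin\Gamma_0$, the cosets $g^nx\Gamma_0$ $(n\in\mathbb Z)$ are pairwise disjoint by Lemma \ref{conj}. As $u$ is square summable, it follows that $\|u|_{g^nS}\|_2\to0$. So the lower limit is at least $\|u|_S\|_2$, and the supremum of this over $S$ is $\|u-\E_\cA(u)\|_2$.
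\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
The unitaries $f_n=ug^nu^*$ belong to $\cA$ and satisfy $g^nu^*-u^*f_n=0$. Lemma \ref{est}, applied to $u^*$, gives $u^*\in\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
As in \cite{SS,RSS}, we evaluate the two expectations at a unitary of $\cB$. Put $f_n=\E_\cB(u^*g^nu)$, so that $f_n\in\cA$ and $\|f_n\|\le1$. Since $\E_\cB(g^n)=g^n$ and $\E_{u\cB u^*}(g^n)=uf_nu^*$,
\[
\|\E_\cB-\E_{u\cB u^*}\|_{\infty,2}\ge\|g^n-uf_nu^*\|_2=\|g^nu-uf_n\|_2
\]
for every $n$. Now apply Lemma \ref{est}.
\end{proof}

\begin{corollary}\label{masa}
The algebra $\cA$ is a singular and strongly singular masa of $\vn(\Gamma)$, and no other masa contains $\vn(\Gamma_1)$.
\end{corollary}

\begin{proof}
Regular closed geodesics in $T^r$ exist, because the singular vectors of $\fa$ lie in finitely many root hyperplanes, which cannot cover the translation lattice of $\Gamma_0$. By Theorem \ref{one}, $\cA$ contains every unitary which normalizes $\cA$ or commutes with $g$. In particular the relative commutant of $\vn(\Gamma_1)$ is $\cA$. Strong singularity is the case $\cB=\cA$ of Theorem \ref{two}.
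\end{proof}

\section{The Puk\'anszky invariant in rank one}\label{puksec}

The algebra $\cA$ acts on $\ell^2(\Gamma-\Gamma_0)$ by left and by right convolution. The commutant of these two actions is of type I, and the \emph{Puk\'anszky invariant} of $\cA$ is the set of $m\in\{1,2,\dots,\infty\}$ for which it has a nonzero summand of type $\mathrm I_m$.

The next result is \cite[Theorem 4.6]{Ro} when the curvature is constant. Its reduction to a count of double cosets is due to Robertson and Steger \cite[Proposition 3.6]{RS1}, who later obtained the count in every rank from the Borel density theorem \cite[Theorem 3.2]{RS2}. In rank one a dynamical argument suffices.

\begin{theorem}
Suppose that $r=1$ and that $\Gamma_0=\langle g\rangle$, where $g$ is the class of a simple closed geodesic in $M$. Then $\Gamma_0\backslash\Gamma/\Gamma_0$ is infinite, and the Puk\'anszky invariant of $\cA$ is $\{\infty\}$.
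\end{theorem}

\begin{proof}
Here every geodesic is regular, and $F_0$ is the axis of $g$. Let $z_+,z_-$ be its attracting and repelling endpoints in the sphere at infinity. They are fixed by $g$, and every other point $z$ of that sphere satisfies $g^nz\to z_\pm$ as $n\to\pm\infty$ \cite[Lemma III.3.3]{Ba}.

Suppose that there are finitely many double cosets. Then the $\Gamma$-invariant set $\Gamma\{z_+,z_-\}$ is a finite union of $\Gamma_0$-orbits. So it either equals $\{z_+,z_-\}$ or has $\{z_+,z_-\}$ as its set of accumulation points. In both cases $\Gamma$ preserves $\{z_+,z_-\}$, and hence $F_0$, so $\Gamma=\Gamma_0$ by \eqref{torus}. The unbounded function $d(\cdot,F_0)$ then descends to the compact manifold $M$, which is absurd.

By Lemma \ref{conj}, the action of $\Gamma_0\times\Gamma_0\cong\mathbb Z^2$ on $\Gamma-\Gamma_0$ by left and right multiplication is free, and we have just shown that it has infinitely many orbits. Thus $\ell^2(\Gamma-\Gamma_0)$ is a countably infinite multiple of the regular representation of $\mathbb Z^2$. Its commutant is $\vn(\mathbb Z^2)\mathbin{\overline\otimes}B(\ell^2(\mathbb N))$, which has type $\mathrm I_\infty$.
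\end{proof}

\end{document}
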